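# Reflexive modules over the short local algebras of dimension 6: an elementary proof.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $A$ be a local algebra over an algebraically closed field whose radical $J$ satisfies $\dim J/J^2=3$, $\dim J^2=2$ and $J^3=0$. By a theorem of Ringel, $A$ has a non-projective reflexive module iff both socles of $A$ are equal to $J^2$ and no left ideal of length 3 is uniform; in this case there is even a local reflexive module of length 3. We prove the whole theorem by linear algebra. As a by-product, we show that over an uncountable algebraically closed field the local module can be chosen to be Gorenstein-projective.

Key words. Short local algebra. Reflexive module. Atom. Annihilator. Gorenstein-projective module.

## 1. Introduction.

Throughout, $k$ is an algebraically closed field, $A$ is a finite-dimensional local $k$-algebra, and $J$ is its radical. Modules are finitely generated, and are left modules unless stated otherwise. Since $A/J=k$, length and dimension agree. One calls $A$ *short* if $J^3=0$, and then $(\dim J/J^2,\dim J^2)$ is its *Hilbert type*.

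Ringel and Zhang [RZ, Theorem 1.1] proved that a short local algebra of Hilbert type $(e,s)$ which is not self-injective can have a non-projective reflexive module only if $2\le s\le e-1$. The smallest such type is $(3,2)$, and Ringel [R] has settled this case. Here, an *atom* is a local module of length 3 which is annihilated by $J^2$.

**1.1. Theorem** (Ringel). *For a short local $k$-algebra $A$ of Hilbert type $(3,2)$, the following are equivalent:*

(i) *Both $\operatorname{soc}{}_AA$ and $\operatorname{soc}A_A$ are equal to $J^2$, and no left ideal of length $3$ is uniform.*

(ii) *Some atom is reflexive.*

(iii) *Some non-projective module is reflexive.*

The purpose of this note is to give a short and self-contained proof. An atom is too small to be projective, so (ii) implies (iii). The implications (i) $\Rightarrow$ (ii) and (iii) $\Rightarrow$ (i) will be shown without using any result of [R] or [RZ].

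**1.2. The use of annihilators.** Let $E$ be a complement of $J^2$ in $J$. Left multiplication turns $E$ into a space of linear maps $E\to J^2$. Under condition (i), the maps of rank one in this space have at most three different kernels, and the same holds for right multiplication. If $a\in E$ avoids these kernels, then the annihilators of $a$ can be written down. They show that $Aa$ and $aA$ are $A$-dual to each other.

**1.3. Earlier work.** The proof of (i) $\Rightarrow$ (ii) in [R] first analyses submodules of 3-Kronecker modules, using the Euler form, the classification of the 2-Kronecker modules and an intersection argument in projective space. The results are transferred to $A$ by a push-down functor, and left ideals are compared with right ideals. Finally, traces and approximations are used to show that $A/Aa$ is torsionless and that $\operatorname{Ext}^1(A/Aa,A)=0$. These steps (sections 2, 3 and 6 to 9 of [R]) are replaced here by the three lemmas 2.1, 3.1 and 3.2.

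The atoms which we obtain are those found by Ringel. Our kernels are the tops of his *bars*, and both the bound three and the idea of choosing $a$ outside the bars are due to him [R, 3.7 and 9.6].

The implication (iii) $\Rightarrow$ (i) is derived in [R] from the theorem of [RZ] that ${}_AJ$ and $J_A$ are *solid*, which means that their endomorphisms act as scalars on the socle. We keep this idea. We prove the version needed directly in 4.1, and then exhibit a forbidden endomorphism whenever (i) fails.

The description of the dual of a principal ideal as a double annihilator is classical, see [IN]. Our annihilator conditions are non-commutative relatives of the exact zero divisors of Henriques and Şega [HS]. For their existence over commutative rings, see [CJRSW, section 8] in the generic case and [KT, Theorem 1.3] in length 6.

**1.4. Outline.** Section 2 restates (i) in a left-right symmetric form. Section 3 contains the proof of (i) $\Rightarrow$ (ii), and section 4 that of (iii) $\Rightarrow$ (i). Section 5 is not needed for Theorem 1.1. It confirms the expectation, expressed in [R, 1.1], that Gorenstein-projective atoms exist if $k$ is uncountable.

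**1.5. Some definitions.** A module is *uniform* if it has a simple socle. We write $M^*=\operatorname{Hom}_A(M,A)$, and $M$ is *reflexive* if the evaluation map $M\to M^{**}$ is bijective. This map is injective for every left ideal $M$. Direct summands and duals of reflexive modules are again reflexive. For an element or a subset $X$ of $A$, let
$$l(X)=\{z\in A\mid zX=0\},\qquad r(X)=\{z\in A\mid Xz=0\}.$$
Thus $\operatorname{soc}{}_AA=r(J)$ and $\operatorname{soc}A_A=l(J)$. Since $A$ is local, both annihilators of a non-zero element lie in $J$. A *plane* is a 2-dimensional vector space.

## 2. The special algebras.

From now on, $A$ is short of Hilbert type $(3,2)$. As in [R], it is called *special* if it satisfies (i). We put $F=J^2$ and fix a subspace $E$ with $J=E\oplus F$. Then $\dim E=3$, $\dim F=2$ and $JF=FJ=0$, and the products $xy$ with $x,y\in E$ span $F$.

**2.1. Lemma.** *The algebra $A$ is special iff the following two conditions hold:*

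(a) *If $0\ne x\in E$, then $xE\neq0$ and $Ex\ne0$.*

(b) *If $\lambda$ is a non-zero linear form on $F$, then the bilinear form $(x,y)\mapsto\lambda(xy)$ on $E$ has rank at least $2$.*

*In particular, $A$ is special iff $A^{\rm op}$ is special.*

Proof. We have $\operatorname{soc}{}_AA=\{x\in E\mid Ex=0\}\oplus F$, and similarly on the other side. Thus (a) says that both socles are equal to $F$. Assume that this is the case. Condition (b) fails iff there are a plane $V\subset E$ and a one-dimensional subspace $L=\operatorname{Ker}\lambda$ of $F$ with $EV\subseteq L$.

Given such $V$ and $L$, the left ideal $V\oplus L$ has length 3 and socle $L$, so it is uniform. Conversely, let $U$ be a uniform left ideal of length 3. Then $U\subseteq J$, and $L=U\cap F=\operatorname{soc}U$ is one-dimensional. The projection of $U$ to $E$ along $F$ is therefore a plane $V$, and $EV=EU\subseteq L$. $\square$

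## 3. Construction of reflexive atoms.

In this section, $A$ is special. We call $x\in E$ *thin* if $\dim xE=1$. Then $\{y\in E\mid xy=0\}$ is a plane, and the planes obtained in this way will be called the *bar planes* of $A$.

**3.1. Lemma.** *There are at most three bar planes.*

Proof. Suppose that $x_1,x_2,x_3$ are thin and have pairwise different bar planes. We show that every thin element is a multiple of one of them. Write
$$x_iy=\varphi_i(y)\,w_i\qquad(y\in E),$$
with linear forms $\varphi_i$ on $E$ and non-zero elements $w_i\in F$. Since the planes are different, any two of the $\varphi_i$ are linearly independent, and so are any two of the $x_i$. Also, any two of the $w_i$ are linearly independent. Namely, a non-zero linear form $\lambda$ on $F$ which vanishes on $w_i$ and $w_j$ would vanish on $(kx_i+kx_j)E$, contrary to (b).

Linearly independent forms can take arbitrarily prescribed values simultaneously. Therefore:

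$(*)$ *Let $x=\sum_{i\in I}c_ix_i$ with $|I|\ge2$ and non-zero scalars $c_i$. If the forms $\varphi_i$ with $i\in I$ are linearly independent, then $xE=\sum_{i\in I}kw_i=F$, so $x$ is not thin.*

The case $I=\{1,2\}$ shows that $x_3\notin kx_1+kx_2$. Hence $x_1,x_2,x_3$ is a basis of $E$. A common zero $y$ of $\varphi_1,\varphi_2,\varphi_3$ then satisfies $Ey=0$, so $y=0$ by (a). Thus the three forms are linearly independent, and $(*)$ applies to every element of $E$ which is not a multiple of some $x_i$. $\square$

**3.2. Lemma.** *Assume that $0\ne a\in E$ lies in no bar plane. Then $Ea=F$, and there is $0\neq b\in E$ with*
$$l(a)=kb\oplus F,\qquad r(b)=ka\oplus F.$$

Proof. Let $K=\{x\in E\mid xa=0\}$. It is non-zero, since $\dim E>\dim F$. Left multiplication by $x\in K$ induces a linear map of planes
$$\overline x\colon E/ka\to F.$$
If $x\ne0$, then $\overline x$ is invertible: its rank is not 0 by (a), and it is not 1 by the choice of $a$.

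Fix $0\ne b\in K$. Given $x\in K$, let $t\in k$ be an eigenvalue of $\overline b^{\,-1}\overline x$. Then $\overline{x-tb}$ is not invertible, so $x=tb$. Thus $K=kb$, which gives $l(a)=kb\oplus F$ and $\dim Ea=2$. Since $\overline b$ is injective, $r(b)=ka\oplus F$. $\square$

**3.3. Proof of (i) $\Rightarrow$ (ii).** Both $A$ and $A^{\rm op}$ are special, so together they have at most six bar planes. Since $k$ is infinite, some non-zero $a\in E$ lies in none of them. By 3.2, we have $Aa=ka\oplus F$ and, since $FJ=0$, also $r(l(a))=r(b)=ka\oplus F$. The same argument applies to $A^{\rm op}$. Hence
$$r(l(a))=aA=ka\oplus F=Aa=l(r(a)).$$
In particular, $Aa$ is an atom.

Since $Aa\simeq A/l(a)$, the map $f\mapsto f(a)$ is an isomorphism of right modules from $(Aa)^*$ onto $r(l(a))=aA$. In the same way, $(aA)^*\simeq l(r(a))=Aa$. Thus $(Aa)^{**}$ has dimension 3, and the injective evaluation map $Aa\to(Aa)^{**}$ is bijective. $\square$

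## 4. Endomorphisms of the radical.

**4.1. Lemma** (compare [RZ, Theorem 1.1]). *If $A$ has a non-projective reflexive module, then every endomorphism $\theta$ of ${}_AJ$ acts on $\operatorname{soc}A_A$ as a scalar.*

Proof. Passing to a direct summand, we get a reflexive module $M$ which is indecomposable and not projective. No homomorphism $M\to A$ is surjective, so all of them map into $J$. Since $M^*\ne0$, we may choose a homomorphism of right modules $\varepsilon\colon M^*\to A/J=k$ and an element $f\in M^*$ with $\varepsilon(f)=1$.

Let $s\in\operatorname{soc}A_A$. Since $sJ=0$, the map $g\mapsto\varepsilon(g)s$ is a homomorphism $M^*\to A_A$. As $M$ is reflexive, there is $m\in M$ with $g(m)=\varepsilon(g)s$ for all $g\in M^*$. Taking $g=f$ and $g=\theta f$, we obtain
$$\theta(s)=\theta f(m)=\varepsilon(\theta f)\,s.$$
The scalar $\varepsilon(\theta f)$ does not depend on $s$. $\square$

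**4.2. Proof of (iii) $\Rightarrow$ (i).** Let $M$ be reflexive and not projective. The right module $M^*$ has the same properties, so 4.1 holds for both $A$ and $A^{\rm op}$. We verify the conditions of 2.1. Since $FJ=0$, a linear map $J\to J$ is an endomorphism of ${}_AJ$ as soon as it commutes with left multiplication by the elements of $E$.

(a) Suppose that $0\ne x\in E$ and $xE=0$, so that $x\in\operatorname{soc}A_A$. Choose a linear map $\theta\colon J\to F$ with $\theta(F)=0$ and $\theta(x)\ne0$. It is an endomorphism of ${}_AJ$, but $\theta(x)\notin kx$. This contradicts 4.1. Using $A^{\rm op}$, we exclude $Ex=0$ in the same way.

(b) Suppose that $\lambda\ne0$ and that there are linear forms $\alpha,\beta$ on $E$ with
$$\lambda(xy)=\alpha(x)\beta(y)\qquad(x,y\in E).$$
Since the products $xy$ span $F$, we have $\alpha\neq0$. Thus $V=\operatorname{Ker}\alpha$ is a plane, and $VE$ lies in the one-dimensional space $\operatorname{Ker}\lambda$. The condition $Vv=0$ therefore amounts to two linear equations for $v\in E$, and it has a solution $v\ne0$. Consequently, there is $w\in F$ with $xv=\alpha(x)w$ for all $x\in E$, and $w\ne0$ by (a). Define $\theta\colon J\to J$ by
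$$\theta(y+u)=\beta(y)v+\lambda(u)w\qquad(y\in E,\ u\in F).$$
For $x\in E$, we have
$$\theta(x(y+u))=\lambda(xy)w=\alpha(x)\beta(y)w=x\,\theta(y+u),$$
so $\theta$ is an endomorphism of ${}_AJ$. Its restriction to the plane $F\subseteq\operatorname{soc}A_A$ has rank one, and thus is not a scalar. This contradicts 4.1. $\square$

The proof of Theorem 1.1 is complete.

## 5. Gorenstein-projective atoms.

A module is *Gorenstein-projective* if it is the image of a differential in an exact complex of projective modules whose $A$-dual is also exact. We obtain such a complex by iterating 3.2. The device of reading bilinear equations as the graph of a map given by minors is familiar from [ATV].

**5.1. Proposition.** *If $k$ is uncountable, then every special algebra has a Gorenstein-projective atom.*

Proof. Let $X\subseteq\mathbb PE$ be the set of points $ka$ which lie in no bar plane of $A$, and let $Y$ be the corresponding set for $A^{\rm op}$. By 3.1, both sets are open and dense.

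For $ka\in X$, Lemma 3.2 provides a unique point $\sigma(ka)=kb$ with $ba=0$. This point belongs to $Y$. Namely, if $0\ne y\in E$ and $by=0$, then $ky=ka$ and so $Ey=F$; thus $y$ is not thin for $A^{\rm op}$. The map $\sigma\colon X\to Y$ is a morphism, since the coordinates of $b$ are given by the signed $2\times2$ minors of the matrix of $E\to F$, $x\mapsto xa$. The same construction for $A^{\rm op}$ yields a morphism $Y\to X$ inverse to $\sigma$.

It follows that each iterate $\sigma^n$, with $n\in\mathbb Z$, is defined on a dense open subset of $\mathbb PE$. Since $k$ is uncountable, these countably many subsets have a common point. Its orbit consists of points $ka_n\in X\cap Y$ with $a_{n+1}a_n=0$. Applying 3.2 to $A$ and to $A^{\rm op}$, we get
$$l(a_n)=Aa_{n+1},\qquad r(a_{n+1})=a_nA\qquad(n\in\mathbb Z).$$
The first equalities say that the complex of right multiplications
$$\cdots\longrightarrow A\xrightarrow{\ \cdot a_1\ }A\xrightarrow{\ \cdot a_0\ }A\xrightarrow{\ \cdot a_{-1}\ }A\longrightarrow\cdots$$
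is exact, and the second ones that its $A$-dual is exact. The atom $Aa_0$ is one of the images. $\square$

## 6. References.

[ATV] M. Artin, J. Tate, M. Van den Bergh. Some algebras associated to automorphisms of elliptic curves. The Grothendieck Festschrift, Vol. I, Birkhäuser (1990), 33–85.

[CJRSW] L. W. Christensen, D. A. Jorgensen, H. Rahmati, J. Striuli, R. Wiegand. Brauer–Thrall for totally reflexive modules. J. Algebra 350 (2012), 340–373. arXiv:1008.1737.

[HS] I. B. Henriques, L. M. Şega. Free resolutions over short Gorenstein local rings. Math. Z. 267 (2011), 645–663. arXiv:0904.3510.

[IN] M. Ikeda, T. Nakayama. On some characteristic properties of quasi-Frobenius and regular rings. Proc. Amer. Math. Soc. 5 (1954), 15–19.

[KT] T. Kobayashi, R. Takahashi. On the ubiquity of uniformly dominant local rings. arXiv:2603.10810.

[R] C. M. Ringel. The short local algebras of dimension 6 with non-projective reflexive modules. Commun. Math. Stat. 11 (2023), 195–227. We refer to the version arXiv:2211.16885.

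[RZ] C. M. Ringel, P. Zhang. Gorenstein-projective modules over short local algebras. J. London Math. Soc. 106 (2022), 528–589. arXiv:1912.02081.
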